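# Sharp stochastic parabolicity and optimal $L_q(L_p)$-regularity for parabolic equations with Lévy noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove maximal $L_q(L_p)$-regularity for semilinear parabolic SPDEs on $\mathbb R^d$ with random pseudo-differential coefficients of any order, driven by Wiener and Poisson noise. The noise may be of top order and need not be small. We find the parabolicity condition and prove that it is necessary for constant coefficients. We also identify the optimal space for the jump coefficient. The proof applies Itô's formula to the $q$-th power of a trace norm.

## 1. Previous results and what is new

Throughout, $p$ is the exponent in $x$ and $q$ is the exponent in $(\omega,t)$.

K.-H. Kim and P. Kim [1, Theorem 3.9] solve
$$du=\big(a(\omega,t)\Delta^{\alpha/2}u+f(u)\big)dt+h^k(u)\,dW^k+g^k(u)\cdot dY^k$$
in $L_p(\Omega\times(0,T);H^s_p)$, $p\ge2$, where the $Y^k$ are pure jump Lévy martingales. They take $q=p$ and require the noise to be of lower order. For $p>2$ they need $g\in H_p^{s-\alpha/p+\varepsilon}(\ell_2)$ with $\varepsilon>0$. The best results I know in these three directions are the following.

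* **Jump data.** For $q=p$, the loss of $\varepsilon$ is removed using Besov spaces by Mikulevičius–Pragarauskas [2], Chang–Yang [3] and Mikulevičius–Phonsom [4]. Operators of arbitrary order are treated in [5], also with $q=p$.
* **Mixed norms.** For Wiener noise these are due to Krylov [7], van Neerven–Veraar–Weis [8] and Portal–Veraar [9]. Agresti–Veraar [10] allow second-order equations with $x$-dependent transport noise, either on the torus or on $\mathbb R^d$ with coefficients that become constant at infinity.
* **Top-order noise.** Transport and translation noise are treated in [6, 2]. For other noise the parabolicity condition can depend on the moment. Brzeźniak–Veraar [11] found the sharp condition for unforced model equations with constant coefficients and Wiener noise. Wang–Du [12] proved Schauder estimates for equations of order $2m$ under a moment-dependent condition, and asked whether it suffices for an $L_p$-theory.

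We treat all $p\ge2$, $q>2$. The model case is
$$du=\big(a_0\Delta^{\alpha/2}u+f(u)\big)dt+\big(\eta^k|D|^{\alpha/2}u+h^k(u)\big)dW^k+\int\big(\sigma|D|^{\alpha/q}u+g(u)\big)\tilde N(dt,dz),$$
where the real coefficients depend on $(\omega,t,x)$, $\sigma$ also depends on $z$, and $\sigma=0$ if $q<p$. We prove maximal regularity under the condition
$$a_0-\frac{(p\vee q)-1}{2}\,|\eta|_{\ell_2}^2-\frac1q\int|\sigma|^q\,d\nu\ \ge\ \delta>0. \tag{1.1}$$
To my knowledge, the following are new.

1. A sharp parabolicity condition for general top-order Wiener and jump noise (Theorems 1 and 2). This is new even for $q=p$.
2. Mixed-norm estimates with jumps, in a data space that is proved optimal (Theorems 1 and 3).
3. A positive answer to the question of Wang and Du for coefficients Hölder continuous in $x$ (Corollary 4). No condition at infinity is needed when $p\ne q$.
4. The dependence of the sharp condition on the *spatial* exponent, through $p\vee q$. For the unforced problem in [11] there is no such dependence.

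Our symbols are smooth in $\xi$ and $p\ge2$, so we do not cover the rough Lévy kernels of [2, 4] or the range $p<2$ of [4].

## 2. Results

Fix $d\ge1$, $\alpha>0$, $s\in\mathbb R$ and $T\in(0,\infty)$. Assume $p\in[2,\infty)$ and $q\in(2,\infty)$, or $p=q=2$. Put
$$\rho=p\vee q,\qquad \mathcal R=\{q,\ p\wedge q\}.$$
Fix a filtration $(\mathcal F_t)$ satisfying the usual conditions. Relative to it, let $W=(W^k)$ be independent real Wiener processes and $N$ a Poisson random measure with intensity $dt\,\nu(dz)$. Here $\nu$ is $\sigma$-finite on a standard Borel space $U$, and $\tilde N=N-dt\,\nu$. Functions are complex-valued, and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

**Spaces.** Let $\Delta_j=\varphi_j(D)$, $j\ge0$, be the usual Littlewood–Paley blocks. For a Hilbert space $E$ we use the norms
$$\|u\|_{H^\beta_p(E)}=\Big\|\Big(\sum_j4^{j\beta}|\Delta_ju|_E^2\Big)^{1/2}\Big\|_p\asymp\|\langle D\rangle^\beta u\|_{L_p(E)},\qquad \|u\|_{B^\beta_{p,r}}^r=\sum_j2^{j\beta r}\|\Delta_ju\|_p^r.$$
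Define
$$B_r=B^{s-\alpha/r}_{p,r},\qquad Y=H_p^{s-\alpha/2}(L_2(\nu))\cap\bigcap_{r\in\mathcal R}L_r(\nu;B_r),\qquad \mathbf D=H_p^{s-\alpha}\times H_p^{s-\alpha/2}(\ell_2)\times Y.$$
Intersections and products carry the sum norm. Let $\mathbb L(E)$ be the space of predictable processes in $L_q(\Omega\times(0,T);E)$.

**Solutions.** Let $u\in\mathbb L(H^s_p)$, $u_0\in L_q(\Omega,\mathcal F_0;B_q)$ and $\mathbf f=(f,h,g)\in\mathbb L(\mathbf D)$. We write $du=\mathbf f\cdot dZ$, $u(0)=u_0$, if for each Schwartz function $\varphi$ and almost every $(\omega,t)$,
$$(u(t),\varphi)=(u_0,\varphi)+\int_0^t(f,\varphi)\,dt'+\sum_k\int_0^t(h^k,\varphi)\,dW^k+\int_0^t\!\!\int_U(g,\varphi)\,d\tilde N. \tag{2.1}$$

**Coefficients.** For a Banach space $E$, let $S^m(E)$ be the class of smooth $k:\mathbb R^{2d}\to E$ for which all seminorms $\sup\langle\xi\rangle^{|\gamma|-m}|\partial_x^\beta\partial_\xi^\gamma k|_E$ are finite. We assume:

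**(S)** The symbols $a,b,c$ are predictable. As $(\omega,t)$ varies, they stay in bounded subsets of $S^\alpha(\mathbb C)$, $S^{\alpha/2}(\ell_2)$ and $S^{\alpha/2}(L_2(\nu))\cap S^{\alpha/q}(L_q(\nu))$, respectively. If $q<p$, then $c=0$.

By Hölder's inequality, $c$ is then bounded in $S^{\alpha/r}(L_r(\nu))$ for $2\le r\le q$. Put
$$\mathcal Au=\big(-a(x,D)u,\ b(x,D)u,\ c(x,D)u\big),$$
$$\mathcal P(a,b,c)=\operatorname{Re}a-\tfrac12|b|_{\ell_2}^2-\tfrac{\rho-2}{2}|\operatorname{Re}b|_{\ell_2}^2-\tfrac1\rho\int_U\big(|1+c|^\rho-1-\rho\operatorname{Re}c\big)d\nu .$$
The function $\mathcal P$ is concave. The parabolicity condition is:

**(P)** There are $\delta>0$ and $K\ge0$ such that $\mathcal P(a,b,c)\ge\delta\langle\xi\rangle^\alpha-K$ for all $(\omega,t,x,\xi)$.

**Theorem 1.** Assume (S) and (P). There is $\varepsilon_0>0$ with the following property. Let $\mathcal B(\omega,t,\cdot):H^s_p\to\mathbf D$ be predictable, with $\mathcal B(0)\in\mathbb L(\mathbf D)$ and, for some constant $L$,
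$$\|\mathcal B(u)-\mathcal B(u')\|_{\mathbf D}\le\varepsilon_0\|u-u'\|_{H^s_p}+L\|u-u'\|_{H_p^{s-\alpha}}. \tag{2.2}$$
Then for every $u_0\in L_q(\Omega,\mathcal F_0;B_q)$ the equation
$$du=(\mathcal Au+\mathcal B(u))\cdot dZ,\qquad u(0)=u_0,$$
has a unique solution $u\in\mathbb L(H^s_p)$. It has a version that is càdlàg in $B_q$, and
$$\mathbb E\sup_{t\le T}\|u(t)\|_{B_q}^q+\mathbb E\int_0^T\|u\|_{H^s_p}^q\,dt\le C\Big(\mathbb E\|u_0\|_{B_q}^q+\mathbb E\int_0^T\|\mathcal B(0)\|_{\mathbf D}^q\,dt\Big). \tag{2.3}$$
The constant $C$ is independent of $u_0$ and depends on $\mathcal B$ only through $L$. The number $\varepsilon_0$ depends only on $d,p,q,s,\alpha,\delta,K$ and the symbol seminorms without $x$-derivatives.

**Theorem 2 (necessity of (P)).** Assume (S), with symbols depending only on $\xi$. Suppose there is $C$ such that every solution of $du=(\mathcal Au+\mathbf f)\cdot dZ$, $u(0)=u_0$, satisfies
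$$\|u\|_{\mathbb L(H^s_p)}^q\le C\big(\mathbb E\|u_0\|^q_{B_q}+\|\mathbf f\|^q_{\mathbb L(\mathbf D)}\big).$$
Then (P) holds.

Call $g\in Y$ *elementary* if it is a finite sum $\sum_i1_{U_i}(z)g_i(x)$, where $\nu(U_i)<\infty$ and $g_i\in L_p$ has compact spectrum. Such functions are dense in $Y$. Indeed, frequency truncations, and averages in $z$ over finite partitions that refine and exhaust $U$, converge strongly to the identity in each norm defining $Y$.

**Theorem 3 (optimality of $Y$).** Assume (S), and let $g$ be elementary. Suppose that for each $\tau\in(0,T]$ the equation
$$du=\big(\mathcal Au+(0,0,1_{(0,\tau]}g)\big)\cdot dZ,\qquad u(0)=0,$$
has a solution with $\|u\|_{\mathbb L(H^s_p)}\le A\tau^{1/q}$. Then $\|g\|_Y\le CA$, with $C$ independent of $g$ and $A$.

Thus any norm that can replace the $Y$-norm in (2.3) dominates it on elementary functions.

**Corollary 4.** Let $\kappa>|s-\alpha|\vee|s-\alpha/q|$, and let the coefficients below be real and predictable. Assume that, uniformly in $(\omega,t)$, the functions $a_0,A_\gamma$ are bounded in $C^\kappa(\mathbb R^d)$, the functions $\eta,\eta_\gamma$ are bounded in $C^\kappa(\mathbb R^d;\ell_2)$, and $\int(\|\sigma\|_{C^\kappa}^2+\|\sigma\|_{C^\kappa}^q)\,d\nu$ is bounded. Then the conclusion of Theorem 1 holds, for some $\varepsilon_0>0$, in both of the following cases.

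(a) $\mathcal Au=(-a_0|D|^\alpha u,\ \eta|D|^{\alpha/2}u,\ \sigma|D|^{\alpha/q}u)$, where $\sigma=0$ if $q<p$, and (1.1) holds.

(b) $\alpha=2m$ with $m\in\mathbb N$, $\mathcal Au=\big((-1)^{m+1}\sum_{|\gamma|=2m}A_\gamma\partial^\gamma u,\ \sum_{|\gamma|=m}\eta_\gamma\partial^\gamma u,\ 0\big)$, and
$$2\sum A_\gamma\xi^\gamma-\chi_m\Big|\sum\eta_\gamma\xi^\gamma\Big|^2_{\ell_2}\ge\delta|\xi|^{2m},\qquad \chi_m=\begin{cases}1,&m\text{ odd},\\ \rho-1,&m\text{ even}.\end{cases}$$

For constant coefficients, these conditions, with some $\delta>0$, are also necessary.

For $q=p$, the condition in (b) follows from that of Wang and Du.

To recover [1, Theorem 3.9], use (a) with $q=p$, $\eta=\sigma=0$, $\nu=\sum_k\delta_k\otimes\nu_k$ and $g(k,z)=g^k\cdot z$. Their hypothesis $\sup_k\int(|z|^2+|z|^p)\,d\nu_k<\infty$ and the inclusion $\ell_2\subset\ell_p$ give
$$\|g\|_Y\le C\|(g^k)\|_{H_p^{s-\alpha/p}(\ell_2)}.$$
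Their initial data lie in $H_p^{s-\alpha/p}\subset B_p$.

We take $c=0$ for $q<p$ because $|D|^{\alpha/q}$ then fails to map $H^s_p$ into $B_q$. Jump terms $\sigma|D|^\beta u$ with $0\le\beta<\alpha/q$ are still allowed, as part of $\mathcal B$.

**Tools and credit.** Besides standard stochastic calculus [13], we use three published facts.

* The Hardy–Littlewood maximal operator $M$, applied coordinatewise, is bounded on $L_p(\mathbb R^d;\ell_2)$ (Fefferman–Stein [14]).
* Commutators of operators with scalar symbols in bounded subsets of $S^{m_1}$ and $S^{m_2}$ have symbols in a bounded subset of $S^{m_1+m_2-1}$ [15, §18.1].
* If $\kappa>|\beta|$ and $E$ is a Hilbert space, then $\|kw\|_{H_p^\beta(E)}\le C\|k\|_{C^\kappa(E)}\|w\|_{H^\beta_p}$ [6, Lemma 5.2]. By real interpolation, the scalar version also holds in $B^\beta_{p,r}$.

The functional $V$ below is the classical semigroup form of a real interpolation norm. Computing moments of one Fourier mode is suggested by [11]. We freeze symbols as in proofs of Gårding's inequality, and use the method of continuity as in [6].

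## 3. A dimension-free estimate for diagonal systems

Let $(O,dx)$ be a measure space, let $\mu$ run through a countable set, and let $\lambda_\mu>0$. Write $\|\cdot\|$ for the norm of $X=L_p(O;\ell_2)$. Put
$$\Lambda v=(\lambda_\mu v_\mu),\qquad S_\tau=e^{-\tau\Lambda},\qquad V_r(v)=\int_0^\infty\|S_\tau v\|^r\,d\tau,\qquad V=V_q.$$
For a triple $\mathbf F=(F,H,G)$ with coordinates in $\mathbb C$, $\ell_2$ and $L_2(\nu)$, set
$$[\mathbf F]=\|\Lambda^{-1}F\|+\big\|\Lambda^{-1/2}|H|_{\ell_2}\big\|+\big\|\Lambda^{-1/2}|G|_{L_2(\nu)}\big\|+\sum_{r\in\mathcal R}\Big(\int V_r(G)\,d\nu\Big)^{1/r}.$$
The inner norms are taken for each $(x,\mu)$. Minkowski's inequality in $L_r(d\tau\,d\nu)$ gives
$$\Big(\int V_r(G)\,d\nu\Big)^{1/r}\le\big\|\Lambda^{-1/r}|G|_{L_r(\nu)}\big\|\qquad(r\ge p). \tag{3.1}$$

Consider a coordinatewise multiplication operator $\mathcal Cv=(-av,bv,cv)$, with $c=0$ if $q<p$. Assume that for every $(x,\mu)$,
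$$|a_\mu|+|b_\mu|_{\ell_2}^2+\int(|c_\mu|^2+|c_\mu|^q)\,d\nu\le K_0\lambda_\mu,\qquad \mathcal P(a_\mu,b_\mu,c_\mu)\ge\delta_0\lambda_\mu, \tag{3.2}$$
where $\delta_0>0$. By (3.1), the first inequality alone gives $[\mathcal Cv]\le C\|v\|$.

**Proposition 5.** Let $O$ and the index set be finite, and let $\mathcal C$ be predictable and satisfy (3.2). Suppose $v$ is adapted and càdlàg, $\mathbf F$ is predictable, and $dv=(\mathcal Cv_-+\mathbf F)\cdot dZ$. Assume that $\mathbb EV(v(0))$ and $I=\mathbb E\int_0^t(\|v\|^q+[\mathbf F]^q)$ are finite. Then
$$\mathbb E\sup_{[0,t)}V(v)+\mathbb E\int_0^t\|v\|^q\le C_0\Big(\mathbb EV(v(0))+\mathbb E\int_0^t[\mathbf F]^q\Big),$$
where $C_0$ depends only on $p,q,K_0,\delta_0$.

*Proof.* Regard $X$ as a real vector space. The functions $\Phi(v)=\|v\|^q$ and $V$ are convex and $C^2$. Put $R(v,g)=V(v+g)-V(v)-V'(v)g\ge0$ and
$$\mathcal L(v;\mathbf F)=V'(v)F+\tfrac12\sum_kV''(v)(H^k,H^k)+\int R(v,G)\,d\nu .$$
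This expression is convex in $\mathbf F$.

**Step 1: derivatives of $V$.** Let $w_v(x)=\|v\|^{q-p}|v(x)|^{p-2}$, with $w_0=0$ if $q>2$ and $w_v\equiv1$ if $p=q=2$. Direct differentiation and the Cauchy–Schwarz inequality give
$$\Phi'(v)g=q\int w_v\operatorname{Re}\langle v,g\rangle\,dx,\qquad \Phi''(v)(g,g)\le q(\rho-1)\int w_v|g|^2dx. \tag{3.3}$$
Moreover,
$$\Phi(v+g)-\Phi(v)-\Phi'(v)g\le C\int w_v|g|^2dx+C\sum_{r\in\mathcal R}\|v\|^{q-r}\|g\|^r. \tag{3.4}$$
Indeed, if $\|g\|\ge\|v\|/2$, the left side is at most $C\|g\|^q$. Otherwise Taylor's formula bounds it by $C\|v\|^{q-p}\int(|v|^{p-2}|g|^2+|g|^p)\,dx$. In that case, if $q<p$, we also have $\|v\|^{q-p}\|g\|^p\le\|g\|^q$.

The weight $w^*=\sup_{\tau\ge0}w_{S_\tau v}$ satisfies
$$\|w^*\|_{L_{p/(p-2)}(O)}\le C\|v\|^{q-2}. \tag{3.5}$$
To see this, note that $w_v$ has norm $\|v\|^{q-2}$ in this space. If $q\ge p$, then $w^*=w_v$. If $2<q<p$ and $v\ne0$, choose $\tau_n$ with $\|S_{\tau_n}v\|=2^{-n}\|v\|$, $n\ge0$. For $\tau\in[\tau_n,\tau_{n+1}]$ we have $w_{S_\tau v}\le2^{p-q}w_{S_{\tau_n}v}$. Since $\sum_n2^{-n(q-2)}<\infty$, summing over $n$ proves (3.5).

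Put $Q(g)=\int w^*|\Lambda^{-1/2}g|^2dx$. Apply (3.3) and (3.4) to $S_\tau v$ and $S_\tau g$, and integrate using $\int_0^\infty e^{-2\tau\lambda}d\tau=1/(2\lambda)$. This gives
$$|V'(v)g|\le C\int w^*|v|\,|\Lambda^{-1}g|\,dx,\qquad V''(v)(g,g)\le CQ(g),$$
$$R(v,g)\le CQ(g)+C\sum_{r\in\mathcal R}\|v\|^{q-r}V_r(g).$$
From $|\Phi'(v)g|^2\le q^2\Phi(v)\int w_v|g|^2dx$ and Cauchy–Schwarz in $\tau$, we also get $|V'(v)g|^2\le CV(v)Q(g)$. By (3.5) and Hölder's inequality,
$$|V'(v)F|\le C\|v\|^{q-1}[\mathbf F],\qquad \sum_kQ(H^k)+\int Q(G)\,d\nu\le C\|v\|^{q-2}[\mathbf F]^2.$$
Consequently,
$$|V'(v)F|+\sum_kV''(v)(H^k,H^k)+\int R(v,G)\,d\nu\le C\big(\|v\|^{q-1}[\mathbf F]+[\mathbf F]^q\big), \tag{3.6}$$
$$\sum_k|V'(v)H^k|^2+\int|V'(v)G|^2d\nu\le CV(v)\|v\|^{q-2}[\mathbf F]^2. \tag{3.7}$$

**Step 2: dissipation.** Fix $v\in X$ and deterministic coefficients satisfying (3.2). We claim that
$$\mathcal L(v;\mathcal Cv)\le-\delta_0\|v\|^q. \tag{3.8}$$
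For each $(x,\mu)$, solve the scalar equation
$$dm=m_-\Big(-a\,dt+b\cdot dW+\int c\,d\tilde N\Big),\qquad m(0)=1.$$
Kunita's inequality [13, Theorem 4.4.23] and Gronwall's lemma give $\mathbb E\sup_{t\le1}|m(t)|^\rho<\infty$. Itô's formula for $|m|^\rho$ then gives
$$\mathbb E|m(t)|^\rho=e^{-\rho t\mathcal P(a,b,c)}. \tag{3.9}$$
Since $\rho\ge q$ and $\rho\ge p\ge2$, Jensen's and Minkowski's inequalities yield
$$\big(\mathbb E\|m(t)v\|^q\big)^{1/q}\le\big(\mathbb E\|m(t)v\|^\rho\big)^{1/\rho}\le\big\|(\mathbb E|m(t)|^\rho)^{1/\rho}\,v\big\|\le\|S_{\delta_0t}v\|,$$
where products and moments inside the norm are coordinatewise. Replace $v$ by $S_\tau v$, take $q$-th powers and integrate in $\tau$:
$$\mathbb EV(m(t)v)-V(v)\le-\int_0^{\delta_0t}\|S_\tau v\|^q\,d\tau .$$
By Itô's formula and localization, the left side equals $\mathbb E\int_0^t\mathcal L(mv;\mathcal Cmv)\,dt'$. The map $y\mapsto\mathcal L(y;\mathcal Cy)$ is continuous and bounded by $C\|y\|^q$. Divide by $t$ and let $t\downarrow0$. Dominated convergence gives (3.8).

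**Step 3: forcing.** For $1\le y\le2$, the derivative in $y$ of $|1+yc|^\rho-1-\rho y\operatorname{Re}c$ is bounded by $C(|c|^2+|c|^\rho)$. Hence there is $\theta\in[\frac12,1)$, depending only on $p,q,K_0,\delta_0$, such that $\mathcal C/\theta$ satisfies (3.2) with constants $2^qK_0$ and $\delta_0/2$. By convexity, (3.8), (3.6) and Young's inequality,
$$\mathcal L(v;\mathcal Cv+\mathbf F)\le\theta\,\mathcal L\Big(v;\frac{\mathcal Cv}\theta\Big)+(1-\theta)\,\mathcal L\Big(v;\frac{\mathbf F}{1-\theta}\Big)\le-\frac{\delta_0}8\|v\|^q+C[\mathbf F]^q. \tag{3.10}$$
This deterministic inequality applies to random coefficients at each $(\omega,t)$.

**Step 4: Itô's formula.** Write $\mathcal Cv_-+\mathbf F=(\bar F,\bar H,\bar G)$. Then
$$V(v(t))=V(v(0))+\int_0^t\Big(V'(v)\bar F+\tfrac12\sum_kV''(v)(\bar H^k,\bar H^k)\Big)dt'+\int_0^t\!\!\int R(v_-,\bar G)\,dN+\mathcal M_t,$$
where $\mathcal M=\int V'(v_-)\bar H\cdot dW+\iint V'(v_-)\bar G\,d\tilde N$. By (3.6), the two integrals in the display have expected total variation at most $CI$.

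Let $T_n=t\wedge\inf\{t':V(v(t'))>n\}$ and $J_n=\mathbb E\sup_{[0,T_n)}V(v)\le n$. By Davis's inequality and (3.7),
$$\mathbb E\sup_{[0,T_n]}|\mathcal M|\le C\,\mathbb E\langle\mathcal M\rangle_{T_n}^{1/2}\le C(J_nI)^{1/2}.$$
Thus $J_n\le2\mathbb EV(v(0))+CI$. Letting $n\to\infty$ gives
$$\mathbb E\sup_{[0,t)}V(v)\le2\mathbb EV(v(0))+CI$$
and shows that $\mathcal M$ is a martingale on $[0,t]$. Now take expectations in Itô's formula and use (3.10):
$$\frac{\delta_0}8\,\mathbb E\int_0^t\|v\|^q\le\mathbb EV(v(0))+C\,\mathbb E\int_0^t[\mathbf F]^q.$$
The last two inequalities prove the proposition. ∎

## 4. Freezing the symbols

We use an elementary kernel bound. Suppose $k(\xi)$ is supported in a ball of radius $C\ell$, and $\ell^{|\gamma|}|\partial^\gamma k|\le A$ for $|\gamma|\le d+1$. Integration by parts gives
$$|k(D)w|\le CA\,\Theta_\ell*|w|\le CA\,M|w|,\qquad \Theta_\ell(y)=\ell^d(1+\ell|y|)^{-d-1}. \tag{4.1}$$
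Either $k$ or $w$ may be vector-valued.

Choose $\chi\in C_c^\infty$ with $\sum_{n\in\mathbb Z^d}\chi(\cdot-n)=1$. For small $\epsilon>0$ and $\mu=(j,n)$, put
$$\phi_\mu(\xi)=\varphi_j(\xi)\,\chi(\epsilon^{-1}2^{-j}\xi-n),\qquad \lambda_\mu=2^{j\alpha},\qquad \mathcal Tu=\big(2^{js}\phi_\mu(D)u\big)_\mu .$$
Keep only the indices with $\phi_\mu\ne0$. There are at most $C\epsilon^{-d}$ of them for each $j$. Pick $\xi_\mu\in\operatorname{supp}\phi_\mu$, so that $\langle\xi_\mu\rangle\asymp2^j$ and $\operatorname{supp}\phi_\mu\subset B(\xi_\mu,C_d\epsilon2^j)$. We use the notation of Section 3 with $O=\mathbb R^d$.

**Lemma 6.** With constants that may depend on $\epsilon$,
$$\|\mathcal Tu\|\asymp\|u\|_{H^s_p},\qquad V_r(\mathcal Tu)\asymp\|u\|_{B_r}^r\quad(r\in\mathcal R),\qquad [\mathcal T\mathbf f]\asymp\|\mathbf f\|_{\mathbf D}.$$

*Proof.* We have $\Delta_ju=\sum_n\phi_{j,n}(D)u$, and $|\phi_{j,n}(D)u|\le CM|\Delta_ju|$ by (4.1). The Fefferman–Stein inequality gives the first equivalence, and also its Hilbert-valued version for any smoothness index.

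Put $\beta_j=2^{js}\|\Delta_ju\|_p$ and $y_j=\tau2^{j\alpha}$. Then
$$C_\epsilon^{-1}\sup_je^{-y_j}\beta_j\le\|S_\tau\mathcal Tu\|\le C_\epsilon\sum_je^{-y_j}\beta_j\le C'_\epsilon\Big(\sum_je^{-y_j}y_j^{-1/2}\beta_j^r\Big)^{1/r}.$$
The last step is Hölder's inequality, since $\sum_je^{-y_j}y_j^{1/(2r-2)}$ is bounded uniformly in $\tau$. Take $r$-th powers. Integrate the upper bound over $(0,\infty)$ and the lower bound over the disjoint intervals $(2^{-(j+1)\alpha},2^{-j\alpha})$. This gives $V_r(\mathcal Tu)\asymp\sum_j2^{-j\alpha}\beta_j^r$, the second equivalence. The third follows from the first two. ∎

From now on, $\mathcal C$ is the diagonal operator with coefficients $a(x,\xi_\mu)$, $b(x,\xi_\mu)$, $c(x,\xi_\mu)$.

**Lemma 7.** Assume (S). Then $\mathcal A:H^s_p\to\mathbf D$ is bounded uniformly in $(\omega,t)$, and
$$[\mathcal T\mathcal Au-\mathcal C\mathcal Tu]\le C\epsilon\|\mathcal Tu\|+C_\epsilon\|u\|_{H_p^{s-1/2}}. \tag{4.2}$$
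The constant $C$ is independent of $\epsilon$ and involves no $x$-derivatives of the symbols.

*Proof.* First let $u$ be a Schwartz function and $v=\mathcal Tu$. For $k$ in a bounded subset of $S^m(E)$, write
$$(\mathcal Tk(x,D)u)_\mu-k(x,\xi_\mu)v_\mu=e_\mu+e'_\mu,$$
where
$$e_\mu=\big(k(x,D)-k(x,\xi_\mu)\big)v_\mu,\qquad e_\mu'=2^{js}\big(\phi_\mu(D)k(x,D)-k(x,D)\phi_\mu(D)\big)u .$$

Let $\zeta\in C_c^\infty$ equal $1$ on $B(0,C_d)$, and put $\ell=\epsilon2^j$. For fixed $x$, the symbol $(k(x,\xi)-k(x,\xi_\mu))\,\zeta((\xi-\xi_\mu)/\ell)$ satisfies the hypotheses of (4.1) with $A=C\epsilon2^{jm}$. Hence $2^{-jm}|e_\mu|_E\le C\epsilon M|v_\mu|$. By Fefferman–Stein,
$$\big\|(2^{-jm}|e_\mu|_E)_\mu\big\|\le C\epsilon\|v\|.$$

Next put $l=s-m+\frac14$. For fixed $\epsilon$, the symbols $2^{jl}\phi_\mu$ are bounded in $S^l$. If $e^*\in E^*$ has norm at most one, their commutators with $\langle k,e^*\rangle(x,D)$ therefore have symbols bounded in $S^{s-3/4}$. Apply (4.1) to each block $\Delta_iu$, with $x$ fixed, and take the supremum over $e^*$:
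$$2^{-jm}|e'_\mu|_E\le C_\epsilon2^{-j/4}\sum_{i\ge0}2^{i(s-3/4)}M|\Delta_iu|.$$
The sum has $L_p$-norm at most $C\|u\|_{H_p^{s-1/2}}$, and $\sum_\mu2^{-j/2}<\infty$. Therefore
$$\big\|(2^{-jm}|e'_\mu|_E)_\mu\big\|\le C_\epsilon\|u\|_{H_p^{s-1/2}}.$$

Use these two bounds with $(k,m,E)=(a,\alpha,\mathbb C)$ and $(b,\alpha/2,\ell_2)$. If $q\ge p$, also use them with $(c,\alpha/r,L_r(\nu))$ for $r\in\{2,p,q\}$. Together with (3.1), they give (4.2). Since $[\mathcal Cv]\le C\|v\|$, Lemma 6 gives $\|\mathcal Au\|_{\mathbf D}\le C\|u\|_{H^s_p}$. Both estimates extend to $H^s_p$ by density. ∎

Put
$$\mathcal N_t(u)=\mathbb E\operatorname*{ess\,sup}_{(0,t)}\|u\|_{B_q}^q+\mathbb E\int_0^t\|u\|^q_{H^s_p}.$$

**Proposition 8.** Assume (S), and (P) with $K=0$. If $du=(\mathcal Au+\mathbf f)\cdot dZ$ and $u(0)=u_0$, then $\mathcal N_T(u)<\infty$. Moreover, for $t\le T$,
$$\mathcal N_t(u)\le C_1\Big(\mathbb E\|u_0\|_{B_q}^q+\mathbb E\int_0^t\|\mathbf f\|_{\mathbf D}^q\Big)+C_2\int_0^t\mathcal N_{t'}(u)\,dt'. \tag{4.3}$$
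The constant $C_1$ involves no $x$-derivatives of the symbols.

*Proof.* Let $v=\mathcal Tu$. Define $\Pi_n$ on $X$ as follows. Delete the coordinates with $j>n$. Replace the others by their averages on the dyadic cubes of side $2^{-n}$ in $[-n,n]^d$, and by zero elsewhere. Then $\Pi_n$ commutes with $\Lambda$, tends strongly to the identity, and does not increase $\|\cdot\|$, $V_r$ or $[\cdot]$.

Let $\mathcal C_n$ be $\mathcal C$ with $x$ replaced by the centre of its dyadic cube. It commutes with $\Pi_n$ and satisfies (3.2), with constants independent of $n$ and $\epsilon$. By (S) and (3.1),
$$[(\mathcal C-\mathcal C_n)v]\le C'2^{-n}\|v\|.$$

Each coordinate of $\Pi_nv$ is the pairing of $u$ with a Schwartz function. By (2.1), $\Pi_nv$ therefore agrees almost everywhere with a finite-dimensional càdlàg process $v^n$ satisfying $dv^n=(\mathcal C_nv^n_-+\mathbf F_n)\cdot dZ$, where
$$\mathbf F_n=\Pi_n\big(\mathcal T\mathbf f+(\mathcal T\mathcal Au-\mathcal Cv)+(\mathcal C-\mathcal C_n)v\big).$$
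Apply Proposition 5 and Lemma 7, and let $n\to\infty$ using Fatou's lemma:
$$\mathbb E\operatorname*{ess\,sup}_{(0,t)}V(v)+\mathbb E\int_0^t\|v\|^q\le C_0\mathbb EV(\mathcal Tu_0)+C_0\mathbb E\int_0^t\Big([\mathcal T\mathbf f]+C\epsilon\|v\|+C_\epsilon\|u\|_{H_p^{s-1/2}}\Big)^q .$$
The right side is finite, so $\mathcal N_T(u)<\infty$ by Lemma 6.

Neither $C_0$ nor $C$ depends on $\epsilon$ or on $x$-derivatives. Fix $\epsilon$ with $C_0(3C\epsilon)^q\le\frac12$, absorb the term containing $\|v\|$, and apply Lemma 6. Finally, interpolation and the embedding $B_q\subset H_p^{s-\alpha}$ give
$$\|u\|_{H_p^{s-1/2}}\le\vartheta\|u\|_{H^s_p}+C_\vartheta\|u\|_{B_q}\qquad(\vartheta>0).$$
Choosing $\vartheta$ small and absorbing again proves (4.3). ∎

## 5. Solvability

**Proof of Theorem 1.** Replacing $a$ by $a+K$ and adding $(Ku,0,0)$ to $\mathcal B(u)$, we may assume $K=0$. For $0\le\theta\le1$, put
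$$\mathcal A_0u=(-\langle D\rangle^\alpha u,0,0),\qquad \mathcal A_\theta=(1-\theta)\mathcal A_0+\theta\mathcal A,\qquad \mathcal G_\theta(u)=\mathcal A_\theta u+\theta\mathcal B(u).$$
By concavity of $\mathcal P$, Proposition 8 applies to $\mathcal A_\theta$ uniformly in $\theta$. Consider the equations
$$du=(\mathcal G_\theta(u)+\mathbf f)\cdot dZ,\qquad u(0)=u_0. \tag{5.1}$$

Let $u,u'$ solve (5.1) with data $(u_0,\mathbf f)$ and $(u_0',\mathbf f')$. Apply (4.3) to $u-u'$ and use (2.2). If $C_1(3\varepsilon_0)^q\le\frac12$, absorption and Gronwall's lemma give
$$\mathcal N_T(u-u')\le C\big(\mathbb E\|u_0-u_0'\|^q_{B_q}+\|\mathbf f-\mathbf f'\|^q_{\mathbb L(\mathbf D)}\big), \tag{5.2}$$
uniformly in $\theta$. This proves uniqueness.

*The case $\theta=0$.* First let $u_0$ be a simple random variable with compact spectrum. Let $\mathbf f$ be a finite sum of terms $1_{A\times(t_1,t_2]}(f,h,g)$ with $A\in\mathcal F_{t_1}$. Here $g$ is elementary, $f$ and $h$ have compact spectrum, and only finitely many $h^k$ are nonzero.

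The process $y(t)=u_0+\int_0^t\mathbf f\cdot dZ$ is càdlàg in a finite-dimensional space of functions with compact spectrum, and has all moments. Hence
$$u(t)=y(t)-\int_0^t\langle D\rangle^\alpha e^{-(t-t')\langle D\rangle^\alpha}y(t')\,dt'$$
solves (5.1), with predictable version $u(t-)$. It is càdlàg in $B_q$ and almost surely continuous at $T$.

Such data are dense. By (5.2), the solutions for approximating data converge in $\mathbb L(H^s_p)$, and also in $L_q(\Omega)$ for the uniform $B_q$-norm on $[0,T]$. Identity (2.1) passes to the limit by the Itô isometry. So for $\theta=0$ there is a càdlàg solution for all data.

*Continuation.* Suppose (5.1) is solvable at $\theta_0$ for all data. Send $w\in\mathbb L(H^s_p)$ to the solution at $\theta_0$ with free term $\mathbf f+\mathcal G_\theta(w)-\mathcal G_{\theta_0}(w)$. By (5.2), Lemma 7 and (2.2), this map has Lipschitz constant at most $C|\theta-\theta_0|$, with $C$ independent of $\theta_0$. For small $|\theta-\theta_0|$, its fixed point solves (5.1) at $\theta$. Finitely many steps reach $\theta=1$.

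The solution for $\theta=1$ and $\mathbf f=0$ also solves the equation for $\theta=0$ with free term $\mathcal G_1(u)-\mathcal A_0u$. It therefore has a càdlàg version. Estimate (2.3) is (5.2) with $u'=0$, $u_0'=0$ and $\mathbf f'=-\mathcal B(0)$. ∎

**Proof of Corollary 4.** Consider (a). For $\beta>0$, the operator $\varphi_0(D)|D|^\beta$ is convolution with an integrable function of compact spectrum. The low-frequency part of $\mathcal A$ thus maps $H_p^{s-\alpha}$ boundedly into $\mathbf D$, and we move it into $\mathcal B$. The remaining symbols are smooth in $\xi$.

For $q>2$, real $c$ and any $\vartheta>0$,
$$\big||1+c|^q-1-qc-|c|^q\big|\le\vartheta|c|^q+C_\vartheta|c|^2.$$
For $q=2$ the left side vanishes. Take $c=\sigma|\xi|^{\alpha/q}$, and let $\Gamma$ be the left side of (1.1). We obtain
$$\mathcal P=(\Gamma+o(1))|\xi|^\alpha\qquad(|\xi|\to\infty),$$
uniformly in $(\omega,t,x)$. So (P) holds.

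In (b), $b=i^m\sum\eta_\gamma\xi^\gamma$ is imaginary for odd $m$ and real for even $m$. The left side of the stated condition is thus $2\mathcal P$, and again (P) holds.

In both cases, mollify the coefficients in $x$ with a nonnegative kernel. The resulting operators $\mathcal A^{(n)}$ satisfy (S), and their seminorms without $x$-derivatives are bounded uniformly in $n$. By Jensen's inequality they satisfy (P) with the same $\delta$ and $K$. So Theorem 1 applies to them with a common $\varepsilon_0$.

Choose $\kappa'$ with $|s-\alpha|\vee|s-\alpha/q|<\kappa'<\kappa$. The mollified coefficients converge in the corresponding $C^{\kappa'}$-norms, uniformly in $(\omega,t)$. By the multiplier estimate in Section 2, the norm of $\mathcal A-\mathcal A^{(n)}:H^s_p\to\mathbf D$ is at most $\varepsilon_0/2$ for large $n$. Moving this difference into $\mathcal B$ proves the result, with $\varepsilon_0/2$ in (2.2).

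Necessity follows from Theorem 2. Its proof uses only functions with spectrum far from the origin, so it also applies to the symbols in (a). ∎

## 6. Sharpness

**Proof of Theorem 2.** Suppose (P) fails. Since $|\mathcal P(\xi)|\le C\langle\xi\rangle^\alpha$, there are $\xi_n$ with
$$\lambda_n:=\langle\xi_n\rangle^\alpha\to\infty,\qquad \mathcal P(\xi_n)\le\lambda_n/n.$$
Write $a_n,b_n,c_n$ for the symbols at $\xi_n$. For finitely many $n$, take deterministic $y_n(0)$ and bounded predictable $f_n$, and solve
$$dy_n=(-a_ny_n+\lambda_nf_n)\,dt+y_nb_n\cdot dW+\int y_n(t-)c_n\,d\tilde N.$$
We claim that, with $C$ independent of these choices,
$$\mathbb E\int_0^T\Big(\sum_n|y_n|^p\Big)^{q/p}\le C\Big(\sum_n\lambda_n^{-1/q}|y_n(0)|\Big)^q+C\,\mathbb E\int_0^T\Big(\sum_n|f_n|^p\Big)^{q/p}. \tag{6.1}$$

Choose $\psi$ with $\hat\psi\in C_c^\infty$ and $\|\psi\|_p=1$, and let $e$ be a unit vector. Put
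$$w_n(x)=\langle\xi_n\rangle^{-s}\epsilon^{d/p}e^{i\xi_n\cdot x}\,\psi(\epsilon x-n\epsilon^{-1}e).$$
For any $x$-independent symbol $k\in S^m(E)$, (4.1) shows that $(k(D)-k(\xi_n))w_n\to0$ in $L_p(E)$ as $\epsilon\to0$. The spectra stay in a fixed ball, and $L_p(L_r(\nu))\subset L_r(\nu;L_p)$ for $r\ge p$. Therefore $u=\sum y_nw_n$ solves the equation with
$$\mathbf f=\Big(\sum\lambda_nf_nw_n,0,0\Big)+o(1)\quad\text{in }\mathbb L(\mathbf D).$$
The translates of $\psi$ separate as $\epsilon\to0$. Thus
$$\Big\|\langle D\rangle^s\sum y_nw_n\Big\|_p^p\to\sum|y_n|^p,\qquad \Big\|\langle D\rangle^{s-\alpha}\sum\lambda_nf_nw_n\Big\|_p^p\to\sum|f_n|^p.$$
Also $\|w_n\|_{B_q}\le C\lambda_n^{-1/q}$. The assumed estimate and dominated convergence give (6.1).

Let $m_n$ be the scalar solution with $m_n(0)=1$ and $f_n=0$.

*Case $q\ge p$.* Apply (6.1) to the single process $m_n$. By (3.9),
$$e^{-q}\min(T,n/\lambda_n)\le\int_0^Te^{-q\lambda_nt/n}dt\le\mathbb E\int_0^T|m_n|^q\,dt\le C/\lambda_n.$$
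This is false for large $n$.

*Case $q<p$.* Now $c=0$ and $\rho=p$. We have $|m_n(t)|=\exp(\operatorname{Re}b_n\cdot W_t-\gamma_nt)$, where $|\gamma_n|+|b_n|^2\le C\lambda_n$. Fix an integer $J\ge1$, and consider only $n$ with $J/\lambda_n\le T/2$.

Take finitely many weights $\theta_n\ge0$ with $\sum\theta_n=1$. Choose $y_n(0)=0$ and $f_n=\theta_n^{1/p}m_n/|m_n|$. Variation of constants gives
$$|y_n(t)|=\theta_n^{1/p}\lambda_n\int_0^t\frac{|m_n(t)|}{|m_n(t')|}\,dt'.$$
For $t\ge T/2$, restrict this integral to $[t-J/\lambda_n,t]$ and reverse the Wiener increments at time $t$. Then (6.1) gives
$$\mathbb E\Big(\sum_n\theta_nX_n\Big)^{q/p}\le2C,\qquad X_n=\Big(\lambda_n\int_0^{J/\lambda_n}|m_n(t)|\,dt\Big)^p. \tag{6.2}$$

Split the last integral into $J$ intervals of length $1/\lambda_n$. Independence of increments and (3.9) give
$$\mathbb EX_n\ge\sum_{k=0}^{J-1}\mathbb E|m_n(k/\lambda_n)|^p\;\mathbb E\Big(\lambda_n\int_0^{1/\lambda_n}|m_n|\,dt\Big)^p\ge c_0\sum_{k=0}^{J-1}e^{-pk/n}.$$
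Here $c_0>0$ is independent of $n$ and $J$, by Jensen's inequality and $\mathbb E|m_n(t)|\ge e^{-\gamma_nt}$.

For fixed $J$, the sequence $X_n$ is bounded in $L_2(\Omega)$, so a subsequence converges weakly. Each $X_n$ depends only on $W$ on $[0,J/\lambda_n]$. By Blumenthal's zero–one law, the weak limit is a constant, and it is at least $c_0J$.

By Mazur's lemma, finite convex combinations $\sum\theta_nX_n$ converge to this constant in $L_2(\Omega)$. So (6.2) gives $(c_0J)^{q/p}\le2C$. This is false for large $J$. ∎

**Proof of Theorem 3.** Let $u^0$ solve the same equation with $\mathcal A_0$ in place of $\mathcal A$. Then $u-u^0$ solves the $\mathcal A_0$-equation with free term $(\mathcal A-\mathcal A_0)u$. Theorem 1 and Lemma 7 give
$$\|u^0\|^q_{\mathbb L(H^s_p)}\le CA^q\tau. \tag{6.3}$$
Put $k(t,z)=\langle D\rangle^se^{-t\langle D\rangle^\alpha}g(z)$. Then
$$\langle D\rangle^su^0(t)=\int_0^{t\wedge\tau}\!\!\int k(t-t',z)\,\tilde N(dt',dz).$$

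Let $I_j=(\frac T22^{-(j+1)\alpha},\frac T22^{-j\alpha})$. For $t\in I_j$, apply (4.1) to the symbol $2^{js}\varphi_j(\xi)\langle\xi\rangle^{-s}e^{t\langle\xi\rangle^\alpha}$. This gives
$$2^{js}|\Delta_jg(z)|\le C\,\Theta_{2^j}*|k(t,z)|.$$
The intervals $I_j$ are disjoint and $|I_j|\asymp2^{-j\alpha}$. Young's inequality therefore gives
$$\|g\|^r_{L_r(\nu;B_r)}\le C\int_0^{T/2}\!\!\int\|k\|_p^r\,d\nu\,dt. \tag{6.4}$$
Minkowski's inequality in $L_2(I_j\times U)$ and Fefferman–Stein give
$$\|g\|_{H_p^{s-\alpha/2}(L_2(\nu))}\le C\Big\|\Big(\int_0^{T/2}\!\!\int|k|^2d\nu\,dt\Big)^{1/2}\Big\|_p. \tag{6.5}$$
It remains to bound these right sides.

Let $U_0=\{z:g(z)\ne0\}$, which has finite measure. We may assume $\nu(U_0)>0$. With probability $\tau\nu(U_0)e^{-\tau\nu(U_0)}$, the measure $N$ has exactly one atom in $(0,\tau]\times U_0$. Conditionally on this event, its mark $z$ has law $\nu|_{U_0}/\nu(U_0)$, and
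$$\langle D\rangle^su^0(t)=k(t,z)+O(\tau)\quad\text{in }L_p,$$
uniformly for $t\in(\tau,T]$. Divide (6.3) by $\tau$ and let $\tau\to0$. We get $\int_0^T\!\int\|k\|_p^q\,d\nu\,dt\le CA^q$, which bounds (6.4) for $r=q$.

Next take $\tau=T$. By (6.3), there is $t\in(T/2,T)$ such that $\Xi=\langle D\rangle^su^0(t)$ satisfies $\mathbb E\|\Xi\|_p^q\le CA^q$. The Itô isometry and Minkowski's inequality give
$$\Big\|\Big(\int_0^t\!\!\int|k|^2d\nu\,dt'\Big)^{1/2}\Big\|_p=\big\|(\mathbb E|\Xi|^2)^{1/2}\big\|_p\le\big(\mathbb E\|\Xi\|_p^2\big)^{1/2}\le CA.$$
This bounds (6.5).

Finally, let $p<q$. For each $x$, the inclusion $\ell_2\subset\ell_p$ and the Burkholder–Davis–Gundy inequality give
$$\int_0^t\!\!\int|k(t',z,x)|^p\,d\nu\,dt'\le\mathbb E\Big(\int_0^t\!\!\int|k(t-t',z,x)|^2\,N(dt',dz)\Big)^{p/2}\le C\,\mathbb E|\Xi(x)|^p.$$
Integrating in $x$ and using $\mathbb E\|\Xi\|_p^p\le CA^p$ bounds (6.4) for $r=p$. ∎

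**Remark.** For $q<p$, the $\ell_2$-valued data spaces of [1] cannot be used, however much smoothness is assumed. Take infinitely many independent copies of a compensated Poisson process. Let $g^1,\dots,g^n$ be widely separated translates of one nonzero function with compact spectrum. Then $\|g\|_Y\ge cn^{1/q}$, whereas $\|(g^k)\|_{H^\beta_p(\ell_2)}\le C_\beta n^{1/p}$. By Theorem 3, no estimate in terms of $H^\beta_p(\ell_2)$ holds. For Wiener noise such an estimate does hold, by [8] or Theorem 1.
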